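\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sing}{\operatorname{sing}}

\title{Singular orbits and Baker domains of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\geq1$, we construct a transcendental entire function of finite order that has an invariant Baker domain, and whose singular values are all super-attracting periodic points of period $p$. In particular, all singular values can be fixed. Rempe had obtained such an example for $p=2$ among meromorphic functions with infinitely many poles. We also construct an entire function with an invariant Baker domain whose singular values avoid a geometric sequence of round annuli of any prescribed modulus. This answers a question of Bergweiler and Rempe.
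\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire or meromorphic function. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ are defined and form a normal family. A component $U$ of this set is an \emph{invariant Baker domain} if $f(U)\subset U$ and $f^n\to\infty$ on $U$. We write $\sing(f^{-1})$ for the set of finite critical and asymptotic values of $f$. The closure of the union of their orbits is the \emph{postsingular set}.

Invariant Fatou components of every other type are tied to singular orbits. Attracting and parabolic basins contain a singular value, while the boundaries of rotation domains lie in the postsingular set; see \cite[Theorem~7]{B93}. Bergweiler \cite[Question~5]{B93} asked whether a meromorphic function can have a Baker domain although each of its singular orbits is bounded. Rempe \cite[Theorem~1.2]{R} showed that it can: in his example, each singular value is a super-attracting point of period $2$. His construction sends critical values back to critical points by inserting infinitely many poles, and so it leaves the following case of the problem open.

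\begin{question}\label{qu:entire}
Can a transcendental \emph{entire} function have a Baker domain if each of its singular values has a bounded orbit?
\end{question}

We show that no poles are needed, and that the period can be chosen freely.

\begin{thm}[Entire functions with periodic singular values]\label{thm:periodic}
Let $p\geq1$. There is a transcendental entire function $f$ of finite order, with an invariant Baker domain and without finite asymptotic values, for which each point of $\sing(f^{-1})$ is a super-attracting periodic point of exact period~$p$.
\end{thm}

Our second result concerns the distribution of the singular values. Suppose that $f$ is entire and has an invariant Baker domain $U$. If $U\cap\sing(f^{-1})=\emptyset$, then by \cite[Theorem~3]{B95} there are postsingular points $p_n\to\infty$ with
\begin{equation}\label{eqn:ratio}
 |p_{n+1}|/|p_n|\to1 .
\end{equation}
See \cite{MR,BFJK,Y} for related results on meromorphic functions. For the singular values themselves, Bargmann \cite{Bar} proved that there is $K>1$ such that $\sing(f^{-1})$ meets $\{r<|z|<Kr\}$ for all large $r$. Fleischmann \cite{F} gave an example in which $\sing(f^{-1})$ misses annuli $\{r_n<|z|<r_n'\}$ with $r_n'-r_n\to\infty$. Rempe \cite[Theorem~1.4]{R} obtained annuli of any fixed modulus, but again for a function with infinitely many poles. In their survey of the escaping set, Bergweiler and Rempe ask whether this is possible for entire functions.

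\begin{question}[{\cite[after Theorem~6.28]{BR}}]\label{qu:annuli}
Is there a transcendental entire function with an invariant Baker domain whose singular values omit $\{r_n<|z|<Kr_n\}$, for some $K>1$ and some sequence $r_n\to\infty$?
\end{question}

The answer is yes, for every $K$. Thus the constant in Bargmann's theorem cannot be chosen independently of the function.

\begin{thm}[Annuli without singular values]\label{thm:annuli}
Let $\rho>1$. There are a transcendental entire function $f$ of finite order with an invariant Baker domain, and numbers $R>0$ and $\lambda>1$, such that
\[ \sing(f^{-1})\cap\{z\in\C\colon R\lambda^j<|z|<\rho R\lambda^j\}=\emptyset
   \qquad\text{for all }j\geq0. \]
\end{thm}

The two theorems concern different functions. By \eqref{eqn:ratio}, this is unavoidable when $p=1$; we do not know whether they can be combined when $p\geq2$. We also note that Theorem~\ref{thm:periodic} is a statement about critical \emph{values}. In Rempe's example all critical points are periodic as well, and we do not claim this.

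As in \cite{R}, we start from a linear map and use quasiconformal surgery, relying on Shishikura's principle \cite{S} that orbits should pass through the dilatation only boundedly often. The model for Theorem~\ref{thm:periodic} was suggested by Bergweiler's function $2-\log2+2z-e^z$ from \cite{B95}, which acts on a row of critical points by doubling. In our model, doubling carries one row of critical points into the basins of a second row. For Theorem~\ref{thm:annuli}, we attach an exponential tract to a partially defined map, in the spirit of Bishop's folding construction \cite{Bi}. The idea of keeping the new critical values close to the image of the given map appears in the approximation theorems of Bishop and Lazebnik \cite{BL}. We do not use the results of \cite{Bi,BL}.

\subsection*{Notation}
$D(a,r)$ is the open disc with centre $a$ and radius $r$, and $\D=D(0,1)$. Area measure is written $dA$. \emph{Dilatation} means complex dilatation, and a \emph{critical point} of a quasiregular map is a point where it is not locally injective. We use the cut-off function $\chi(t):=\min\{1,\max\{0,t\}\}$. The letters $c,C,\delta$ denote positive constants that may change from line to line, unless they are explicitly given another meaning.

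\section{Quasiconformal surgery}\label{sec:surgery}

We refer to \cite[Chapters~3--5]{AIM} and \cite{BF} for background. Recall that a $Q$-quasiconformal homeomorphism $\Phi$ of $\C$ is quasisymmetric:
\begin{equation}\label{eqn:qs}
 \frac{|\Phi(\zeta')-\Phi(\zeta)|}{|\Phi(\zeta'')-\Phi(\zeta)|}
 \leq C(Q)\max\{t^Q,t^{1/Q}\},\qquad t=\frac{|\zeta'-\zeta|}{|\zeta''-\zeta|}.
\end{equation}
In particular, $\Phi$ and $\Phi^{-1}$ grow at most polynomially.

The next two propositions are of a standard kind; for instance, part~\ref{item:twb} below is a quantitative form of the Teichm\"uller--Wittich--Belinskii theorem. We prove the versions that we need.

\begin{prop}[Maps close to the identity]\label{prop:identity}
There are absolute constants $C>0$ and $\kappa\in(0,1)$ such that the following hold for every measurable $\nu\colon\C\to\C$ with $|\nu|\leq1/2$.
\begin{enumerate}[(a)]
\item\label{item:decay} If $I:=\int|\nu|^{3/2}(1+|z|)^{1/4}\,dA\leq1$, then some quasiconformal homeomorphism $\phi$ of $\C$ with dilatation $\nu$ satisfies
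\[ |\phi(z)-z|\leq CI^\kappa(1+|z|)^{-\kappa}\qquad(z\in\C). \]
\item\label{item:twb} If $\int_{D(0,r)}|\nu|\,dA=O(r^{2-\delta})$ as $r\to\infty$, then some quasiconformal homeomorphism $\phi$ of $\C$ with dilatation $\nu$ satisfies $\phi(z)=z+O(|z|^{1-\kappa\delta})$ as $z\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By truncation and compactness, it is enough to prove \ref{item:decay} for compactly supported $\nu$. Fix $3/2\leq q_1<2<q_2<q_3$ such that the Beurling transform $S$ has norm at most $3/2$ on each $L^{q_i}$. The principal solution of the Beltrami equation is
\[ \phi(z)=z+\frac1\pi\int\frac{\omega(\zeta)}{z-\zeta}\,dA(\zeta),
 \qquad\text{where}\quad\omega=\nu+\nu S\omega,\quad\|\omega\|_{q_i}\leq4\|\nu\|_{q_i}. \]
Let $\nu_r$ and $\omega_r$ be the restrictions to $\{|\zeta|\geq r\}$, and set $I_r:=I(1+r)^{-1/4}$. Then $\|\nu_r\|_s\leq I_r^{1/s}$ for $s\geq3/2$. For $i=1,2$ and $1/s_i=1/q_i-1/q_3$, H\"older's inequality gives
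\[ \|\omega_r\|_{q_i}\leq\|\nu_r\|_{q_i}+\|\nu_r\|_{s_i}\|S\omega\|_{q_3}\leq CI_r^{1/s_2}. \]
The kernel $1/(z-\zeta)$ belongs to the dual of $L^{q_2}$ on $D(z,1)$, and to the dual of $L^{q_1}$ outside this disc. Hence $\{|\zeta|\geq r\}$ contributes at most $CI_r^{1/s_2}$ to $|\phi(z)-z|$. If $|z|\leq2$, take $r=0$. Otherwise take $r=|z|/2$, and note that $D(0,r)$ contributes at most $CI^{1/q_1}r^{1-2/q_1}$. This proves \ref{item:decay}.

For \ref{item:twb}, let $j$ be large and $\eta_j:=2^{-\kappa\delta j}$. Apply \ref{item:decay}, after rescaling, to the restriction of $\nu$ to $D(0,2^j)$. We obtain a solution $\phi_j$ with $|\phi_j(z)-z|=O(2^j\eta_j)$ on $\C$. The map $\phi_{j+1}\circ\phi_j^{-1}$ is conformal on $D(0,2^{j-1})$. By Cauchy's estimate, its derivative is $1+O(\eta_j)$ on $D(0,2^{j-2})$. Therefore
\[ \phi_{j+1}(z)-\phi_{j+1}(0)=(1+O(\eta_j))\,(\phi_j(z)-\phi_j(0))\qquad(|z|\leq2^{j-3}). \]
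So $\phi_j-\phi_j(0)$ converges locally uniformly to a solution $\phi$ for $\nu$, and we have $\phi(z)=(1+O(\eta_j))z$ when $2^{j-4}\leq|z|\leq2^{j-3}$.
\end{proof}

\begin{prop}[Straightening in a disc]\label{prop:disc}
There is an absolute constant $\Theta>1$ with the following property. For every $\nu\in L^\infty(D(a,r))$ with $\|\nu\|_\infty<1$, there is a quasiconformal homeomorphism of $\C$ that is the identity outside $D(a,\Theta r)$, and whose dilatation equals $\nu$ on $D(a,r)$ and has modulus at most $1/10$ elsewhere.
\end{prop}

\begin{proof}
We may assume that the disc is $\D$. Outside $\overline\D$, the principal solution for $\nu$ has the form $\omega(z)=z+\sum_{n\geq1}b_nz^{-n}$, where $|b_n|\leq1$ by the area theorem. Consider the map $z\mapsto z+\chi(2-2|z|/\Theta)(\omega(z)-z)$. Its derivative differs from the identity by $O(\Theta^{-2})$ for $|z|\geq\Theta/3$. For large $\Theta$ it is a proper local homeomorphism of $\C$, hence a homeomorphism, and has the required dilatation.
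\end{proof}

Let us say that $F\colon\C\to\C$ is \emph{large on loops} if there are Jordan curves $J_n$, eventually surrounding any given compact set, with $\min_{J_n}|F|\to\infty$. Such a map has no finite asymptotic values, and the preimage of a bounded set has only bounded components. The property is preserved under composition with homeomorphisms of $\C$.

\begin{prop}[Making critical values periodic]\label{prop:traps}
Let $g$ be an entire function that is large on loops, and let $\sigma$ be a permutation of $\Z$ whose cycles all have length $p$. Let $(T_k)_{k\in\Z}$ be bounded analytic Jordan domains with disjoint closures, tending to $\infty$ as $|k|\to\infty$, and let $T$ be their union. Assume the following.
\begin{enumerate}[(a)]
\item\label{item:trap} $g(\overline{T_k})\subset T_{\sigma(k)}$, and $T_k$ contains a critical point $b_k$ of $g$.
\item\label{item:values} All critical values of $g$ lie in $T$, and each $g^{-1}(T_k)$ contains only finitely many critical points.
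\item\label{item:regular} All but finitely many $k$ are \emph{regular}, in the following sense: $T_k=D(b_k,r_k)$; the disc $D(b_k,r_k/10)$ contains $g(T_{\sigma^{-1}(k)})$ and all critical values in $T_k$; and no component of $g^{-1}(T_k)$ contains two distinct critical points.
\end{enumerate}
Then there are a quasiregular map $G$, with $G=g$ outside $g^{-1}(T)$ and $G(g^{-1}(T_k))\subset T_k$ for all $k$, and a quasiconformal homeomorphism $\psi$ of $\C$, such that $f:=\psi\circ G\circ\psi^{-1}$ is a transcendental entire function without finite asymptotic values. Its critical values are the points $\psi(b_k)$, and these are super-attracting of exact period $p$.
\end{prop}

\begin{proof}
Let $Z$ be a component of some $g^{-1}(T_j)$ that contains a critical point. Since $Z$ is bounded and $\partial T_j$ contains no critical value, $Z$ is an analytic Jordan domain, and $g\colon Z\to T_j$ is proper of degree $d\geq2$. These domains $Z$ form a locally finite family. Every $\overline{T_k}$ lies in one of them, and different $\overline{T_k}$ lie in different ones. We set $G:=g$ outside these domains.

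If $j$ is regular, let $v$ be the unique critical value of $g|_Z$, and define
\[ G:=g+\chi\bigl(2-2|g-b_j|/r_j\bigr)(b_j-v)\quad\text{on }Z. \]
Thus $g$ is followed by a homeomorphism of $T_j$ that differs from the identity by a $\frac15$-Lipschitz map, and is a translation on $D(b_j,r_j/2)$.

Only finitely many $Z$ remain. For each of them, choose an analytic Jordan domain $Z'\Subset Z$ and a point $b\in Z'$, taking $(Z',b)=(T_k,b_k)$ if $Z$ contains some $T_k$. Let $\beta\colon Z'\to\D$ be conformal with $\beta(b)=0$, and set $G:=b_j+\eps\beta^d$ on $Z'$, where $D(b_j,\eps)\Subset T_j$. Extend $G$ to a smooth covering $\overline Z\setminus Z'\to\overline{T_j}\setminus D(b_j,\eps)$ of degree $d$ that agrees with $g$ on $\partial Z$. To do so, lift the boundary maps to the $d$-fold cover of the target annulus and interpolate; see \cite[\S2.3]{BF}.

The map $G$ is quasiregular, with bounded dilatation, and its critical values are the $b_k$. It is holomorphic on $T$, with $G(T)\subset T$, $G(b_k)=b_{\sigma(k)}$ and $G'(b_k)=0$. It is large on loops, because the $T_k$ are bounded and tend to $\infty$. Its dilatation vanishes almost everywhere outside $G^{-1}(T)\setminus T$, a set that each orbit visits at most once.

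Pull back the standard structure from $T$ under the iterates of $G$, and use the standard structure at all points that never enter $T$. This gives an invariant conformal structure of bounded dilatation, and we let $\psi$ straighten it. The entire function $f$ is transcendental, since it has infinitely many critical points.
\end{proof}

\section{Proof of Theorem~\ref{thm:periodic}}

Fix $p$, and let $\sigma$ permute each block $\{jp,\dots,jp+p-1\}$, $j\in\Z$, cyclically. Let $m$ be a large integer and $L:=\log m$. In this section, implied constants depend only on $p$, and $o(1)$ denotes a quantity that tends to zero as $m\to\infty$, uniformly in all other variables. For $\re z\geq3$, set
\[ \tau(z):=z-2-2\log(mz),\qquad w:=e^{\tau(z)}=\frac{e^{z-2}}{(mz)^2},\qquad u:=1-w. \]
Our model is a modification of $z(1+u^m)$. This function is close to $2z$ where $w$ is very small, and close to the identity near the solutions of $w=1$. We shall turn these solutions into critical points that lie in attracting basins. The normalisation of $w$ ensures that all other critical values land next to them.

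Since $\tau'=1-2/z$ has positive real part, $\tau$ is injective. It tends to $\infty$ with $z$, and $\re\tau<-2L$ on the line $\re z=3$. Hence $\tau^{-1}$ is defined on $\{\re\zeta>-2L\}$. Moreover,
\begin{equation}\label{eqn:tau}
 \re z\geq2L+\log|w|,\qquad\text{so}\qquad(\tau^{-1})'=1+o(1)\ \text{ on }\{\re\zeta>-3L/2\}.
\end{equation}
For $k\in\Z$, define
\[ R_k:=L+|k|,\quad s_k:=\min\{1,R_k/m\},\quad z_k:=\tau^{-1}(2\pi ik),\quad
   a_k:=\tau^{-1}(2\pi ik+\log s_k). \]
Note that $a_k=z_k$ for all but finitely many $k$. The point $z_0$ is real and comparable to $L$, so $|z_k|\asymp R_k$ by \eqref{eqn:tau}.

The set $\{|u|^m<9/10\}$ is the union of Jordan domains $\Omega_k\ni z_k$ with disjoint closures, each mapped conformally by $w$ onto $D(1,(9/10)^{1/m})$. By Bernoulli's inequality and \eqref{eqn:tau},
\begin{equation}\label{eqn:omega}
 \tfrac1{10m}\leq|w|\leq2,\quad\re z\geq L-3,\quad|z-z_k|=O(L),\quad|z|\asymp R_k
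 \qquad(z\in\overline{\Omega_k}).
\end{equation}
We define a continuous map $F\colon\C\to\C$ by
\[ F(z):=\begin{cases}
 2z&\text{if }\re z\leq4,\\
 z(1+u^m)+\chi\Bigl(\dfrac{9-10|u|^m}{8}\Bigr)(a_{\sigma(k)}-z)&\text{if }z\in\Omega_k,\\
 2z+\chi(\re z-4)\,z(u^m-1)&\text{otherwise.}
\end{cases} \]
It is holomorphic outside the strip $\{4\leq\re z\leq5\}$ and the closed annuli
\[ Y_k:=\{z\in\overline{\Omega_k}\colon|u|^m\geq1/10\}. \]
Inside these annuli, we have
\begin{equation}\label{eqn:inner}
 F(z)=a_{\sigma(k)}+zu^m\qquad(z\in\Omega_k\setminus Y_k).
\end{equation}

\begin{prop}[Straightening the model]\label{prop:model}
For large $m$, the map $F$ is quasiregular and large on loops. It has no critical points in $\{\re z<L/2\}$ or in any $Y_k$. There is a quasiconformal homeomorphism $\phi$ of $\C$ such that $g:=F\circ\phi^{-1}$ is entire and
\begin{equation}\label{eqn:phi}
 |\phi^{\pm1}(z)-z|=o(1)\,(1+|z|)^{-\kappa}.
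\end{equation}
\end{prop}

\begin{proof}
For $3\leq\re z\leq L/2$ we have $m|w|\leq m^{-1/2}|z|^{-2}$, so $z(u^m-1)$ and its derivative are $O(m^{-1/2}/|z|)$. Hence $F$ is locally injective on $\{\re z<L/2\}$, and its dilatation $\nu$ is $O(m^{-1/2}/|z|)$ on the strip $\{4\leq\re z\leq5\}$.

Let $z\in Y_k$ and $t:=\log(m|w|)\in[-3,L+1]$. We have $0\leq\log(ms_{\sigma(k)})\leq\log R_{\sigma(k)}$, and $|z|\geq L+t$ by \eqref{eqn:tau}. Using \eqref{eqn:tau} once more, we get
\begin{equation}\label{eqn:shift}
 |a_{\sigma(k)}-z|\leq(1+o(1))|t|+O(\log R_k)\leq\bigl(\tfrac12+o(1)\bigr)|z|.
\end{equation}
Use $y:=u^m$ as a local coordinate near $z$. By \eqref{eqn:omega}, the derivative $dy/dz=-mu^{m-1}w\tau'$ is bounded away from zero. The cut-off in the definition of $F$ is $\frac54$-Lipschitz in $y$. Thus
\[ \frac{\partial F}{\partial y}=z+O(1)+E_1,\qquad\frac{\partial F}{\partial\bar y}=E_2,
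 \qquad|E_i|\leq\tfrac58|a_{\sigma(k)}-z|\leq\bigl(\tfrac5{16}+o(1)\bigr)|z|. \]
In this coordinate, $F$ differs locally from a similarity of ratio $|z|$ by a map with Lipschitz constant at most $(\frac58+o(1))|z|$, so it is locally injective. Furthermore, $|\nu|\leq\frac5{11}+o(1)<\frac12$, and \eqref{eqn:shift} shows that
\[ |\nu|=O\bigl(R_k^{-1}(\log R_k)(m|w|)^{1/3}\bigr)\quad\text{on }Y_k. \]
The set $w(Y_k)$ is a round annulus about $1$ of width $O(1/m)$. On it, $|w|\geq c(1/m+|\theta|)$, where $\theta=\arg u\in[-\pi,\pi]$. As $|dz|\asymp|dw|/|w|$, we obtain
\[ \int_{Y_k}(m|w|)^{1/2}\,dA(z)\leq Cm^{-1/2}\int_{-\pi}^\pi(1/m+|\theta|)^{-3/2}\,d\theta=O(1). \]
Altogether,
\[ \int|\nu|^{3/2}(1+|z|)^{1/4}\,dA\leq Cm^{-3/4}+C\sum_{k\in\Z}R_k^{-5/4}(\log R_k)^{3/2}=o(1). \]
Proposition~\ref{prop:identity}\ref{item:decay} now provides $\phi$. The estimate for $\phi^{-1}$ follows from the one for $\phi$.

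Finally, $|F(z)|\geq2|z|$ wherever $\re z\leq4$, or $w$ is real and negative, or $|w|\geq4$. The curves $\im\tau=\pm(2n+1)\pi$, on which $w<0$, are graphs over $[4,\infty)$ within distance $\pi$ of the lines $\im z=\pm(2n+1)\pi$. Continue them horizontally to the left, and join them by vertical segments far to the left and far to the right. The resulting curves show that $F$ is large on loops.
\end{proof}

Call a critical point of $F$ \emph{free} if it lies outside all $\overline{\Omega_k}$.

\begin{prop}[Critical values of the model]\label{prop:critical}
Let $m$ be large. The only critical point of $F$ in $\overline{\Omega_k}$ is $z_k$, and $F(z_k)=a_{\sigma(k)}$. For every free critical point $\xi$, there is $k\in\Z$ with
\[ |F(\xi)-z_k|=O(1/R_k), \]
and different free critical points correspond to different $k$.
\end{prop}

\begin{proof}
On $\Omega_k\setminus Y_k$ we have $F'=u^{m-1}(u-m(z-2)w)$. The second factor has no zeros there, by \eqref{eqn:omega}. This proves the first claim.

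Let $\xi$ be free. Then $\re\xi\geq L/2$ and $F=z(1+u^m)$ near $\xi$. At $\xi$, we have $|u|^m>9/10$ and
\[ m(\xi-2)w=u(1+u^{-m}). \]
The right-hand side has modulus at most $3(1+|w|)$, so $mw(\xi)=O(1/|\xi|)$. Inserting this into the same equation gives
\begin{equation}\label{eqn:free}
 m\xi w(\xi)=2+O(1/|\xi|),\qquad\text{that is,}\qquad e^{\xi-2}=2m\xi\,(1+O(1/|\xi|)).
\end{equation}
On $D(\xi,2)$, it follows that $u^m=1-mw+O(|\xi|^{-2})$. So this disc meets no $\Omega_k$, and on it
\[ F(z)=2z-2e^{z-\xi}+O(1/|\xi|). \]
By Cauchy's estimate, $\re F''<0$ on $D(\xi,1)$. Hence $\xi$ is the only critical point in $D(\xi,1)$.

The critical value is $v=2\xi-2+O(1/|\xi|)$. By \eqref{eqn:free},
\[ w(v)=\Bigl(\frac{e^{\xi-2}}{2m\xi}\Bigr)^2(1+O(1/|\xi|))=1+O(1/|\xi|). \]
So $\tau(v)=2\pi ik+O(1/|\xi|)$ for some $k$. It follows that $|v-z_k|=O(1/|\xi|)$ and $|\xi|\asymp R_k$. Two free critical points with the same $k$ are at distance $O(1/R_k)$ from each other, and therefore coincide.
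\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We apply Proposition~\ref{prop:traps} to $g=F\circ\phi^{-1}$, with $b_k:=\phi(z_k)$ and $r_k:=R_k^{-\kappa}$. Note that $r_k=o(1)$ and $1/R_k=o(r_k)$, and that $|b_k-z_k|=o(r_k)$ by \eqref{eqn:phi}.

Let $N_k(r)$ be the image under $\tau^{-1}$ of the $r$-neighbourhood of the segment $[\log s_k,0]+2\pi ik$. At each point of $N_k(3r_k)$, we have $|u|\leq1-s+4r_ks$ for some $s\in[s_k,1]$. If $s_k<1$, this gives $|u|^m\leq e^{-R_k/2}$. If $s_k=1$, it gives $|u|^m\leq(4r_k)^m$. For large $m$, both bounds are less than $R_k^{-2}$. So $N_k(3r_k)\subset\Omega_k\setminus Y_k$, and by \eqref{eqn:inner},
\begin{equation}\label{eqn:contract}
 |F-a_{\sigma(k)}|=O(1/R_k)=o(r_{\sigma(k)})\quad\text{on }N_k(3r_k).
\end{equation}

If $s_k=1$, set $T_k:=D(b_k,r_k)$. Otherwise, let $T_k$ be an analytic Jordan domain with $N_k(r_k)\subset T_k\subset N_k(2r_k)$. In both cases, \eqref{eqn:tau} and \eqref{eqn:phi} show that
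\[ D(a_k,r_k/2)\cup D(z_k,r_k/2)\subset T_k\subset N_k(2r_k)\quad\text{and}\quad
   \phi^{-1}(\overline{T_k})\subset N_k(3r_k). \]
Hypothesis~\ref{item:trap} of Proposition~\ref{prop:traps} now follows from \eqref{eqn:contract}, and hypothesis~\ref{item:values} from Proposition~\ref{prop:critical}.

When $s_k=1$, the same two statements show that $g(T_{\sigma^{-1}(k)})$ and the critical values in $T_k$ lie within $o(r_k)$ of $b_k$. The critical points in $F^{-1}(T_{\sigma(k)})$ are $z_k$ and at most one free point. For $z\in\partial\Omega_k$, we have $|F(z)-z|=\frac9{10}|z|\asymp R_k$, whereas $T_{\sigma(k)}$ lies within distance $O(L)$ of $z$. If $|k|$ is large, then $\partial\Omega_k$ is therefore disjoint from $F^{-1}(T_{\sigma(k)})$, and it separates these two critical points. This proves hypothesis~\ref{item:regular}.

Fix a sufficiently large $m$, and let $G$, $\psi$ and $f$ be given by Proposition~\ref{prop:traps}. The singular values of $f$ are then as claimed. The function $\log^+|F|$ grows at most linearly, and $G-g$ is bounded because the $T_k$ have bounded diameters. So $f$ has finite order by \eqref{eqn:qs}.

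By \eqref{eqn:phi}, we may assume that $|\phi^{-1}(z)-z|\leq1/2$. On the half-plane $W:=\{\re z<-2\}$ we then have $G(z)=g(z)=2\phi^{-1}(z)$, and hence $\re G(z)<\re z-1$. Thus $f$ maps $\psi(W)$ into itself, and $f^n\to\infty$ uniformly there. The Fatou component containing $\psi(W)$ is an invariant Baker domain.
\end{proof}

\section{Proof of Theorem~\ref{thm:annuli}}

The notation of the previous section is no longer in force. We begin with a linear map on a sector. To the sector we attach teeth, on which the map winds around the annuli that are to be avoided. After cutting off the tips of the teeth, we extend the map to the plane, so that all critical values lie near the image of the boundary. This image enters the annuli only at the cuts. As the cuts are very short, the critical values that they produce can be moved away without destroying the dynamics on the sector.

Write $z=e^{x+iy}$ with $|y|\leq\pi$, and let $d$ denote distance in the metric $|dz|/|z|$. Fix a large $M$ with $e^{2M}\geq\rho$. Set $\mu:=e^{10M}$, $x_n:=20Mn$ and
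\[ A_n(t):=\{|x-x_n-10M|<tM\}. \]
Let $\Sigma$ be the union of the sector $\{|y|<1\}$ and the \emph{teeth}
\[ \{y=\pm(2-s),\ 0<s\leq1,\ |x-x_n|<4Ms\},\qquad n\in\Z. \]
Define $F_0(z):=\mu z$ on the sector, and on the teeth set
\[ F_0(z):=\mu\exp\Bigl(x_n+\frac{x-x_n}{s}\pm i(1-\log s)\Bigr). \]
In logarithmic coordinates, the derivative of $F_0$ on a tooth is $1/s$ times a shear with coefficient at most $4M$. So $F_0$ is quasiregular and locally injective on $\Sigma$. Its image is the union of the sector and the annuli $A_n(4)$, which is an open set disjoint from the teeth.

Let $\psi$ be a quasiconformal homeomorphism of $\C$ fixing $0$, whose dilatation is that of $F_0$ on the teeth and zero elsewhere. Then $\psi$ is conformal on $F_0(\Sigma)$. Hence
\[ h:=\psi\circ F_0\circ\psi^{-1} \]
is holomorphic and locally injective on $\psi(\Sigma)$. Since $F_0$ commutes with $z\mapsto\mu^2z$, we have $\psi(\mu^2z)=\Lambda\psi(z)$ for a constant $\Lambda$ with $\lambda:=|\Lambda|>1$.

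By Koebe's theorem, $|z\psi'/\psi|\leq8$ on $A_0(4-1/M)$. The constant term in the Laurent series of $z\psi'/\psi$ is $1$, by the argument principle. Estimating the other coefficients shows that $|z\psi'/\psi-1|\leq Ce^{-M}$ on $A_0(3)$, with an absolute constant $C$. Integrating, we see that for large $M$ there are numbers $c_n=c_0(\Lambda/\mu^2)^n$ such that
\begin{equation}\label{eqn:linear}
 \Bigl|\log\frac{\psi(z)}{c_nz}\Bigr|\leq\frac1{100}\qquad(z\in A_n(3)).
\end{equation}
Set $R_n:=|c_n|\mu^{2n+1}=R_0\lambda^n$ and $B_n(t):=\{e^{-tM}R_n<|w|<e^{tM}R_n\}$. Then
\begin{equation}\label{eqn:AB}
 B_n(t-\tfrac1{10})\subset\psi(A_n(t))\subset B_n(t+\tfrac1{10})\qquad(1\leq t\leq3).
\end{equation}
Our aim is to avoid singular values in $B_n(1)$ for all large $n$.

Let $\alpha>0$ and $\eps_n:=e^{-\alpha x_n}$. Put $\ell(x):=1/2$ for $x\leq10M$, and
\[ \ell(x):=\max\Bigl\{\frac12,\ \min\Bigl\{2-\eps_n,\ 2-\frac{|x-x_n|}{2M}\Bigr\}\Bigr\}
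   \qquad(|x-x_n|\leq10M,\ n\geq1). \]
Consider the closed set $X:=\{x\geq0,\ |y|\leq\ell(x)\}\subset\Sigma$. Its boundary contains the \emph{cuts}
\[ I_n^\pm:=\{y=\pm(2-\eps_n),\ |x-x_n|\leq2M\eps_n\},\qquad n\geq1. \]
The formula for $F_0$ shows that, for $n\geq1$,
\begin{equation}\label{eqn:cuts}
 z\in\partial X\ \text{ and }\ F_0(z)\in A_n(2)\quad\Longrightarrow\quad z\in I_n^+\cup I_n^-.
\end{equation}
For $z\in\partial X$, the $d$-disc of radius $c|z|^{-\alpha}$ about $z$ lies in $\Sigma$, and meets the $n$-th teeth only where $s\geq\eps_n/2$. For points $z',z''$ in this disc, the same formula gives
\begin{equation}\label{eqn:lip}
 c\,d(z',z'')\leq d(F_0(z'),F_0(z''))\leq C|z|^\alpha d(z',z'').
\end{equation}

The function $\ell$ is $1$-Lipschitz with values in $[1/2,2]$. A piecewise linear rescaling of $y$ therefore maps $X$ to $\{x\geq0,\ |y|\leq1/2\}$, and is quasiconformal with a constant independent of $\alpha$. So $\psi(\partial X)\cup\{\infty\}$ is a quasicircle, with constant independent of $\alpha$. Let $\gamma$ map the right half-plane conformally onto $\C\setminus\psi(X)$, with $\gamma(1)=0$ and $\gamma(\infty)=\infty$, and extend it to $\C$ by quasiconformal reflection. Then $\psi$, $\gamma$ and $\psi^{-1}\circ\gamma$ are $Q$-quasiconformal for some $Q$ independent of $\alpha$. We now fix
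\[ \alpha:=1/(4Q^2). \]

Let $N$ be large, and define
\[ \Gamma(\zeta):=\gamma(\zeta/N),\quad\Phi:=\psi^{-1}\circ\Gamma,\quad
   H:=h\circ\Gamma=\psi\circ F_0\circ\Phi,\quad P=P(\zeta):=|\zeta+N|. \]
Thus $\Phi$ maps the closed left half-plane onto $X$, and $\Phi(N)=0$. From now on, constants may depend on $M$. Until $N$ is fixed, they do not depend on $N$, and $o(1)$ denotes a quantity that tends to zero as $P\to\infty$, uniformly in $N$. Since $P\geq N$ for $\re\zeta\geq0$, these quantities are small everywhere when $N$ is large. For $t\in\R$, let
\[ D_t:=\bigl\{\re\zeta\geq0,\ |\zeta-it|\leq10\sqrt{P(it)}\bigr\}. \]
On $D_t$, both $P$ and $|\zeta-N|$ equal $(1+o(1))P(it)$. Every $\zeta$ with $0\leq\re\zeta\leq3\sqrt P$ lies in $D_{\im\zeta}$.

\begin{prop}[Estimates near the boundary]\label{prop:H}
For large $N$, the map $H$ is defined and injective on each $D_t$, and holomorphic in its interior. For $\zeta\in D_t$,
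\begin{equation}\label{eqn:H}
 d(\Phi(\zeta),\Phi(it))=o(|\Phi(it)|^{-\alpha}),\qquad H(\zeta)=(1+o(1))H(it),\qquad c\leq|H(\zeta)|\leq P^C.
\end{equation}
If $1\leq\re\zeta\leq3\sqrt P$, then $P^{-C}\leq|H'(\zeta)|=o(|H(\zeta)|)$.
\end{prop}

\begin{proof}
Let $z:=\Phi(it)\in\partial X$. Since $\Phi(N)=0$ and $\Phi(0)$ is independent of $N$, \eqref{eqn:qs} gives $1\leq|z|\leq CP^Q$. For $\zeta\in D_t$ it also gives
\[ d(\Phi(\zeta),z)\leq CP^{-1/(2Q)}\leq CP^{-1/(4Q)}|z|^{-\alpha}. \]
So \eqref{eqn:lip} applies on $\Phi(D_t)$. This shows that $H$ is defined and injective on $D_t$, and that $F_0(\Phi(\zeta))=(1+o(1))F_0(z)$. Since $|F_0(z)|\asymp|z|$, applying \eqref{eqn:qs} to $\psi$ completes the proof of \eqref{eqn:H}.

If $1\leq\re\zeta\leq3\sqrt P$, then $\overline{D(\zeta,1)}\subset D_{\im\zeta}$, and Cauchy's estimate gives the upper bound for $H'$. Let $|\zeta'-\zeta|=1$. By \eqref{eqn:qs}, we have $d(\Phi(\zeta'),\Phi(\zeta))\geq cP^{-Q}$. Then \eqref{eqn:lip}, and \eqref{eqn:qs} for $\psi$, yield $|H(\zeta')-H(\zeta)|\geq cP^{-Q^2}$. The lower bound follows by applying the minimum principle to the zero-free function $\zeta'\mapsto(H(\zeta')-H(\zeta))/(\zeta'-\zeta)$.
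\end{proof}

Let $E(\zeta):=\exp(\zeta-\sqrt{\zeta+N})$. Define $G:=H$ for $\re\zeta\leq0$, and
\[ G(\zeta):=\chi\Bigl(3-\frac{\re\zeta}{\sqrt P}\Bigr)H(\zeta)+\chi(\re\zeta-1)E(\zeta)
   \qquad(\re\zeta\geq0), \]
where the first term is read as zero for $\re\zeta\geq3\sqrt P$. The map $F_1:=G\circ\Gamma^{-1}$ is defined on $\C$, and agrees with $h$ in a neighbourhood of $\psi(X)$.

\begin{prop}[Extension to the plane]\label{prop:extension}
For large $N$, the following hold.
\begin{enumerate}[(a)]
\item\label{item:dil} $F_1$ is quasiregular. Its dilatation at $w$ has modulus at most $\min\{1/10,C/|w|\}$.
\item\label{item:crit} Every critical point $\zeta$ of $G$ satisfies $2<\re\zeta<2\sqrt P$ and
\[ |G(\zeta)/H(i\im\zeta)-1|\leq1/100. \]
\item\label{item:barrier} For each $t\in\R$, there is a curve $\beta_t$ on which
\[ |G|\geq|H(it)|/2\qquad\text{and}\qquad|\arg(G/H(it))|\leq1/100. \]
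It consists of a segment $[it,it^*]$ with $|t^*-t|\leq7$, followed by a graph over $[0,\infty)$ whose slope has modulus at most $1$. Any two of these graphs are equal or disjoint.
\item\label{item:loops} $F_1$ is large on loops.
\end{enumerate}
\end{prop}

\begin{proof}
For $\re\zeta\geq0$ we have $E'=(1+o(1))E$ and $\sqrt{P/2}\leq\re\sqrt{\zeta+N}\leq\sqrt P$. The map $F_1$ is holomorphic except on the images under $\Gamma$ of two bands.

On the band $1\leq\re\zeta\leq2$, the derivative of $G-H$ is $O(e^{-\sqrt P/2})$, while $|H'|\geq P^{-C}$. On the band $2\sqrt P\leq\re\zeta\leq3\sqrt P$, the derivative of $G-E$ is at most $P^C$, while $|E'|\geq e^{\sqrt P}/2$. So on both bands $G$ is locally injective, and its dilatation has modulus at most $e^{-\sqrt P/3}$. As $|\Gamma|\leq P^C$, this proves \ref{item:dil}.

To the left of the first band $G=H$, and to the right of the second $G=E$. So any critical point lies between the bands, where $G=H+E$. There $G'=0$ implies $|E|\leq2|H'|=o(|H|)$, and \ref{item:crit} follows from \eqref{eqn:H}.

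Since $E'/E=1+o(1)$, the level curves of $\im\log E$ are graphs over $[0,\infty)$ with small slope. For the same reason, there is $t^*$ within distance $7$ of $t$ such that $E(it^*)/H(it)>0$. Let $\beta_t$ follow the level curve starting at $it^*$. On $\beta_t$ we have $P\geq P(it)/3$, and the part of $\beta_t$ with $\re\zeta\leq3\sqrt P$ lies in $D_t$. Hence, on $\beta_t$,
\[ \frac{G(\zeta)}{H(it)}=\chi\Bigl(3-\frac{\re\zeta}{\sqrt P}\Bigr)(1+o(1))
   +\chi(\re\zeta-1)\frac{|E(\zeta)|}{|H(it)|}. \]
Where the first cut-off is less than $1$, the second term is at least $e^{\sqrt P}P^{-C}\geq1$. This proves \ref{item:barrier}.

The preimage under $\Phi$ of the arc $X\cap\{x=x_n+10M\}$ is a crosscut of the left half-plane. As $n\to\infty$, both the crosscut and the values of $G$ on it tend to $\infty$. Its endpoints $it$, $it'$ tend to opposite ends of the imaginary axis. Continue the crosscut along $\beta_t$ and $\beta_{t'}$, and close it by a vertical segment so far to the right that $|G|=|E|\geq n$ on this segment. By \ref{item:barrier}, the resulting Jordan curves prove \ref{item:loops}.
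\end{proof}

We now fix $N$. Let $p_n^\pm:=\psi(e^{x_n\pm2i})=\Lambda^np_0^\pm$ be the tips of the straightened teeth.

\begin{prop}[Clearing the annuli]\label{prop:clear}
There are $\delta>0$, $n_0\geq1$ and a map $F_2\colon\C\to\C$, quasiregular on bounded sets and large on loops, with the following properties.
\begin{enumerate}[(a)]
\item $F_2=F_1$ outside the discs $\Delta_n^\pm:=D(p_n^\pm,|p_n^\pm|^{1-\delta})$, $n\geq n_0$. On $\Delta_n^\pm$, we have $|F_2-F_1|\leq CR_n$.
\item $F_2$ has no critical values in $B_n(1)$ for $n\geq n_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be large, and fix one of the two signs. Say that a critical point $\zeta$ of $G$ \emph{belongs to} $I_n^\pm$ if $\Phi(i\im\zeta)\in I_n^\pm$. By \eqref{eqn:AB}, \eqref{eqn:cuts} and Proposition~\ref{prop:extension}\ref{item:crit}, every critical point with value in $B_n(1)$ belongs to $I_n^+$ or to $I_n^-$. By \eqref{eqn:linear}, those belonging to $I_n^\pm$ have their values in
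\[ W:=\{w\in B_n(5/2)\colon|\arg(we^{-i\theta})|<1\},\qquad\theta:=\arg c_n\pm(1-\log\eps_n). \]
We shall surround these critical points by a small Jordan curve $J$ with $G(J)\cap W=\emptyset$.

Consider the segment
\[ S:=\{y=\pm(2-e^\pi\eps_n),\ |x-x_n|\leq2Me^\pi\eps_n\}. \]
It is a crosscut of $X$, whose image under $F_0$ is the negative of $F_0(I_n^\pm)$. Let $\Phi(it)$ and $\Phi(it')$ be its endpoints, with $t<t'$, and set $P_0:=P(it)$. Note that $P_0\to\infty$ as $n\to\infty$. By \eqref{eqn:qs} for $\Phi^{-1}$, we have $t'-t\leq C\eps_n^{1/Q}P_0$.

Let $J$ consist of $\Phi^{-1}(S)$, the parts of $\beta_t$ and $\beta_{t'}$ in $\{\re\zeta\leq4\sqrt{P_0}\}$, and the vertical segment joining their ends. These parts of $\beta_t$ and $\beta_{t'}$ lie in $D_t$ and $D_{t'}$, respectively. If $\Phi(is)\in I_n^\pm$, then $t<s<t'$. Moreover, $D_s$ is disjoint from $D_t\cup D_{t'}$: by \eqref{eqn:H}, the images of these three sets under $\Phi$ have $d$-diameter $o(\eps_n)$, whereas $d(S,I_n^\pm)\geq\eps_n$. It follows that $J$ is a Jordan curve, and that it surrounds $is+r$ for $0\leq r<4\sqrt{P_0}$. In particular, $J$ surrounds every critical point belonging to $I_n^\pm$.

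By \eqref{eqn:linear} and Proposition~\ref{prop:extension}\ref{item:barrier}, $\arg G$ is within $1/50$ of $\theta+\pi$ on $\Phi^{-1}(S)\cup\beta_t\cup\beta_{t'}$. On the closing segment we have $P=(1+o(1))P_0$, so $|G|=|E|\geq e^{\sqrt{P_0}}$ there. This exceeds $e^{3M}R_n$ for large $n$, because $R_n\asymp|H(it)|\leq P_0^C$. Hence $G(J)\cap W=\emptyset$.

Let $V$ be the image under $\Gamma$ of the interior of $J$. Since $e^{x_n}\leq CP_0^Q$, the diameter of $J$ is at most $C\eps_n^{1/Q}P_0$. Recall that $\eps_n$ is comparable to a fixed negative power of $|p_n^\pm|$. So \eqref{eqn:qs} shows that $\overline V\subset\Delta_n^\pm$, for a suitable $\delta>0$ and all large $n$. These discs are pairwise disjoint for large $n$, because the $d$-distances between the tips are bounded below.

The map $F_1$ has finitely many critical points in $V$. Choose a diffeomorphism $\xi$ of $\C$, equal to the identity outside a compact subset of $W$, that moves those of their values which lie in $W$ into $W\setminus B_n(1)$. Replace $F_1$ by $\xi\circ F_1$ on $V$; this does not change the map near $\partial V$. Doing so for both signs and all $n\geq n_0$ defines $F_2$.

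By \eqref{eqn:AB}, $W$ is disjoint from $B_j(1)$ for $j\neq n$. So no critical value of $F_2$ lies in any $B_j(1)$ with $j\geq n_0$. On $\Delta_n^\pm$, values have been moved only within $B_n(5/2)$. This gives the bound on $F_2-F_1$, and shows that $F_2$ is still large on loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annuli}]
We have no uniform bound for the dilatation of $F_2$ on the discs $\Delta_n^\pm$, but Proposition~\ref{prop:disc} makes one unnecessary. We may take $n_0$ in the previous proof so large that these discs remain disjoint when enlarged by the factor $\Theta$. Apply Proposition~\ref{prop:disc} to the dilatation of $F_2$ on each of them, and combine the resulting maps into a homeomorphism $\omega$ of $\C$.

The dilatation $\nu$ of $F_2\circ\omega^{-1}$ vanishes on the sets $\omega(\Delta_n^\pm)$, and satisfies $|\nu|\leq1/2$ everywhere. Outside the enlarged discs, it is $O(1/|w|)$. Summing the areas of these discs, we obtain $\int_{D(0,r)}|\nu|\,dA=O(r^{2-\delta})$ for some $\delta>0$. Let $\phi$ be given by Proposition~\ref{prop:identity}\ref{item:twb}, and set $\eta:=(\phi\circ\omega)^{-1}$. Then
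\[ f:=F_2\circ\eta \]
is entire, and $\eta(w)=w+O(|w|^{1-\delta})$ as $w\to\infty$, for some $\delta>0$.

By Proposition~\ref{prop:clear}, $f$ has no finite asymptotic values, and no critical values in $B_n(1)$ for $n\geq n_0$. This gives the required annuli, with $R:=e^{-M}R_{n_0}$. The definition of $G$ and \eqref{eqn:qs} show that $\log^+|F_1|$ grows at most polynomially. The same is then true of $\log^+|F_2|$, so $f$ has finite order.

Let $\tilde f:=\psi^{-1}\circ f\circ\psi$, and let $z$ be large with $|\arg z|\leq1/4$. By \eqref{eqn:qs}, the point $z':=\psi^{-1}(\eta(\psi(z)))$ equals $z(1+O(|z|^{-\delta}))$ for some $\delta>0$. So $z'$ lies in $X\cap\{|y|<1/2\}$, and $\psi(z')$ lies in none of the discs $\Delta_n^\pm$. Therefore
\begin{equation}\label{eqn:sector}
 \tilde f(z)=F_0(z')=\mu z\,(1+O(|z|^{-\delta})).
\end{equation}
These errors are summable along sequences that grow geometrically. Hence, for large $r$, an orbit starting in $U_0:=\{|z|>r,\ |\arg z|<1/8\}$ stays in $\{|\arg z|\leq1/4\}$, and its modulus at least doubles at each step. So $f^n\to\infty$ uniformly on the domain $\psi(U_0)$. This domain meets its image, and hence lies in an invariant Fatou component.

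Finally, \eqref{eqn:sector} and \eqref{eqn:qs} give $|f(w)|=O(|w|)$ on $\psi(U_0)$. The function $f$ is not affine, since $E$ is not injective far to the right. So $f$ is transcendental, and the component containing $\psi(U_0)$ is an invariant Baker domain.
\end{proof}

\end{document}
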